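\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eproof}{\hfill$\square$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{A Bernstein Inequality without Curvature and the Wright--Fisher Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a two-sided Bernstein inequality of Chen--Miao--Zhang type in $L^p$, $p\ge2$, for the Laguerre operator. The constants $2/p$ and $2(p-1)/p$ are independent of the dimension and of the shape parameters, although there is no uniform curvature bound or hypercontractivity. The lower bound gives heat smoothing at the linear rate asked for by Mendel and Naor. We deduce a Bernstein inequality for the Wright--Fisher equation which is uniform in the number of types and in all mutation rates.
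\end{abstract}

\section{Introduction}

We study the $L^p$ decay of the dissipative equation
\begin{equation}\label{1.1}
\left\{\begin{aligned}
&\pa_t\theta+L^\alpha\theta=0,\quad x\in\R_+^n,\ t>0,\\
&\theta(0,x)=f(x).
\end{aligned}\right.
\end{equation}
Here $0<\alpha\le1$, and $L$ is the Laguerre operator with parameters $a_1,\dots,a_n>0$ and invariant measure $\mu$:
$$
L=-\sum_{i=1}^n\big(x_i\pa_i^2+(a_i-x_i)\pa_i\big),\qquad
d\mu=\prod_{i=1}^n\frac{x_i^{a_i-1}e^{-x_i}}{\Gamma(a_i)}\,dx_i .
$$
The eigenspace of $L$ for the eigenvalue $k=0,1,2,\dots$ consists of the polynomials of degree $k$ that are orthogonal to all polynomials of lower degree.

In their work on the dissipative quasi-geostrophic equation, Chen, Miao and Zhang \cite{CMZ} proved that a function on $\R^n$ with frequencies $|\xi|\approx2^j$ satisfies
\begin{equation}\label{1.2}
\int(-\Delta)^\alpha f\,|f|^{p-2}f\,dx\ge c\,2^{2\alpha j}\|f\|_p^p,\qquad p\ge2 .
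\end{equation}
Li \cite{Li} later treated all $1<p<\infty$. These proofs give constants that depend on $n$. Mendel and Naor \cite{MN} asked for a dimension-free counterpart on the discrete cube: does a spectrum contained in $[k,\infty)$ force $L^p$ decay at the rate $c_pk$? This is the heat smoothing problem. The case $k=1$ holds under a spectral gap assumption alone \cite{CGR,HMO}. For general $k$, hypercontractivity gives a power of $k$ smaller than one \cite{MN,EI}. For $p>2$, Cortooms \cite{Cor} recently reached $k/\log^2k$ on the cube. For $1<p<2$, Heilman and Ivanisvili \cite{HI} showed that the linear rate is false, both on the cube and in Gauss space. The reverse inequality, for polynomials of bounded degree, is known in Gauss space for $p\ge2$; see \cite{Kos,CCLZ,Iva}.

Our first aim is to obtain the linear rate for (\ref{1.1}), uniformly in all the parameters. The usual tools of dimension-free analysis are missing here. If some $a_i<\frac12$, the Bakry--\'Emery curvature of $L$ is unbounded below. There is no uniform hypercontractivity either, because the eigenfunction $x_1-a_1$ has $\|x_1-a_1\|_p/\|x_1-a_1\|_2\to\infty$ as $a_1\to0$, for every $p>2$.

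\begin{Theorem}[Bernstein inequality]\label{Thm1}
Let $p\in[2,\infty)$, $q=\frac p{p-1}$, $n\ge1$ and $a_1,\dots,a_n>0$. If $f$ is a real linear combination of eigenfunctions of $L$ with eigenvalues in $[k,l]$, then
\begin{equation}\label{1.3}
\frac{2k}p\,\|f\|_p^p\le\int Lf\,|f|^{p-2}f\,d\mu\le\frac{2l}q\,\|f\|_p^p .
\end{equation}
Moreover, if $f\in L^p(\mu)$ is real and orthogonal to the polynomials of degree less than $k$, then
\begin{equation}\label{1.4}
\|e^{-tL^\alpha}f\|_p\le e^{-t(2k/p)^\alpha}\|f\|_p,\qquad t\ge0,\quad0<\alpha\le1 .
\end{equation}
\end{Theorem}

Our second aim is to apply Theorem \ref{Thm1} to the Wright--Fisher equation $\pa_t\theta+\mathcal K\theta=0$ on the simplex $\{y\in\R^n_+:\sum y_i=1\}$, where
$$
\mathcal K=-\sum_{i,j}y_i(\delta_{ij}-y_j)\pa_i\pa_j-\sum_i(a_i-\sigma y_i)\pa_i,\qquad\sigma=\sum_ia_i .
$$
This operator is symmetric for the Dirichlet distribution $\pi$ with parameters $a_i$. It has the eigenvalue $\lambda_k=k(k+\sigma-1)$ on the orthogonal polynomials of degree $k$.

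\begin{Theorem}\label{Thm2}
Let $p\in[2,\infty)$, $n\ge2$, $a_1,\dots,a_n>0$ and $k\ge1$. Let $f$ be a real polynomial which is orthogonal in $L^2(\pi)$ to the polynomials of degree less than $k$. Then
\begin{equation}\label{1.5}
\int\mathcal Kf\,|f|^{p-2}f\,d\pi\ge\frac{2k}p\Big(\frac{qk}2+\sigma-1\Big)\int|f|^pd\pi .
\end{equation}
In particular $\|e^{-t\mathcal K}f\|_{L^p(\pi)}\le e^{-c_p\lambda_kt}\|f\|_{L^p(\pi)}$, with $c_p=\frac1{p-1}$ if $\sigma\ge1$, and with $c_p=\frac2{p(p-1)}$ for every $\sigma>0$ if $k\ge2$.
\end{Theorem}

\begin{Remark}
The remaining case $k=1$, $\sigma<1$ of the last assertion is covered, with another constant $c_p$, by \cite{CGR,HMO}.
\end{Remark}

\begin{Remark}
By Theorem \ref{Thm1}, a curvature bound is not necessary for a uniform inequality of type (\ref{1.2}). It is not sufficient either: for $p>2$ no uniform inequality holds among log-concave measures on intervals (Proposition \ref{PropA}).
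\end{Remark}

\begin{Remark}
In our proof, curvature is replaced by the plurisubharmonicity of a family of Bessel weights on $\C^n$, of the type introduced by Barut and Girardello \cite{BG}. Controlling a second variation by H\"ormander's estimate is the method of Berndtsson \cite{Ber}. See \cite{BP} for its use with exponents below $2$, and \cite{BL} for the derivation of inequalities from convexity in a parameter. The upper bound in (\ref{1.3}) is the easier half, and is the Laguerre analogue of the Gaussian results \cite{CCLZ,Iva}. We know \cite{CCLZ,Cor,Iva} only through the account in \cite{HI}.
\end{Remark}

\begin{Remark}
We fall short of the two larger questions behind this work. We prove nothing about large solutions of the supercritical quasi-geostrophic equation. Nor do we settle the Mendel--Naor problem on the cube itself for $p>2$. The two-point space is the limit $n=2$, $a_1=a_2\to0$ of the simplex, but (\ref{1.5}) with $k=1$ is void when $\sigma\le1-\frac q2$.
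\end{Remark}

\noindent{\bf Notation:} We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\la\zeta\ra=(1+|\zeta|^2)^{1/2}$, and $\mathcal G(f)=\sum_ix_i(\pa_if)^2$. On $\C^n$, $\pa_i$ and $\bar\pa_i$ are the complex derivatives. The entire functions in $L^m(\nu)$ form the space $A^m(\nu)$. A smooth function is called \emph{tempered} if it and all its derivatives have polynomial growth. The positive constants $c,C$ may depend on $n$, on the $a_i$ and on other fixed data. None of them enters the final estimates.

\section{A family of measures on $\C^n$}

Let $X$ have law $\mu$. Let $G_1,\dots,G_n$ be independent standard complex Gaussian variables, with $\mathbb E|G_i|^2=1$, independent of $X$.

\begin{Def}
For $b\ge0$ put $\beta=e^b-1$, and let $\nu_b$ be the law of
$$Z=\big(X_i+\sqrt{\beta X_i}\,G_i\big)_{1\le i\le n}\in\C^n .$$
\end{Def}
Thus $\nu_0=\mu$. For $b>0$, integration in $X$ shows that $\nu_b$ has a density $e^{-\phi_b}$, which is the product over the coordinates $(z,a)=(z_i,a_i)$ of
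\begin{equation}\label{2.1}
\frac{2(1+\beta)^{(1-a)/2}}{\pi\beta\,\Gamma(a)}\,e^{2\re z/\beta}\,|z|^{a-1}K_{a-1}(A_b|z|),\qquad A_b=\frac{2\sqrt{1+\beta}}\beta .
\end{equation}
Here $K_{a-1}$ is the modified Bessel function. The density may be infinite at $z_i=0$, but it is locally bounded below, locally uniformly in $b>0$. So bounded subsets of $A^m(\nu_b)$ are normal families. We set
$$
\xi=\pa_b\phi_b,\quad\dot\xi=\pa_b^2\phi_b,\quad r(z)=\sum_i\la z_i\ra,\quad\omega=i\pa\bar\pa r,\quad
D=\sum_i\big(z_i\pa_i^2+(a_i-z_i)\pa_i\big).
$$
The matrix of $\omega$ is diagonal, with entries between $\frac14\la z_i\ra^{-1}$ and $\frac12\la z_i\ra^{-1}$. Hence
\begin{equation}\label{2.2}
i\pa r\wedge\bar\pa r\le r\,\omega .
\end{equation}
Two facts follow by conditioning on $X$. By the sub-mean value property,
\begin{equation}\label{2.3}
\int\Psi(h)\,d\mu\le\int\Psi(h)\,d\nu_b\qquad\text{for $h$ entire and $\Psi\ge0$ convex.}
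\end{equation}
By the heat equation, if $F\in C^2(\C^n)$ has second derivatives of polynomial growth, then
\begin{equation}\label{2.4}
\frac d{db}\Big|_{b=0}\int F\,d\nu_b=\int\sum_ix_i\,\pa_i\bar\pa_iF\,d\mu .
\end{equation}

\begin{Proposition}\label{Prop2.1}
Let $b>0$.\\
$(\rm i)$ $|\pa_b^j\phi_b|\le Cr$ for $j=1,2,3$, locally uniformly in $b$.\\
$(\rm ii)$ $\phi_b-c_0r$ is plurisubharmonic for some $c_0=c_0(b)>0$.\\
$(\rm iii)$ If $0<b'<b$, then $\nu_{b'}\le Ce^{-cr}\nu_b$.\\
$(\rm iv)$ The holomorphic polynomials are dense in $A^q(r^N\nu_b)$ for every $N\ge0$.\\
$(\rm v)$ For every tempered $F$,
\begin{equation}\label{2.5}
\int F\xi\,d\nu_b=\int DF\,d\nu_b,\qquad\int F(\xi^2-\dot\xi)\,d\nu_b=\int D\bar DF\,d\nu_b .
\end{equation}
\end{Proposition}
{\it Proof:} Parts (i)--(iv) are proved in the Appendix. For (v), first let $n=1$ and $F=e^{\zeta z+\eta\bar z}$ with $\eta=-\bar\zeta$. Then $\int Fd\nu_b=P^{-a}$, where $P=1-\zeta-\eta-\beta\zeta\eta$, and
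$$
\int DF\,d\nu_b=\big((\zeta^2-\zeta)\pa_\zeta+a\zeta\big)P^{-a}=-a(1+\beta)\zeta\eta P^{-a-1}=-\pa_bP^{-a}.
$$
So the first identity holds for the characters of $\C$, and by taking products for those of $\C^n$. It extends to $C_c^\infty$ by Fourier inversion, and to tempered functions by a cutoff. Since $\xi$ is real, it also holds with $\bar D$ in place of $D$. Differentiating that version in $b$ gives the second identity.\eproof

We use H\"ormander's theorem in the following form; see \cite{Hor} and \cite[Chapter VIII]{Dem}.

\begin{Lemma}\label{Lem2.2}
Let $\varphi$ be plurisubharmonic on $\C^n$ with $i\pa\bar\pa\varphi\ge\Theta$, where $\Theta$ is a continuous positive definite $(1,1)$-form. Let $g$ be a smooth $\bar\pa$-closed $(0,1)$-form with $i\bar g\wedge g\le H\Theta$, where $\int He^{-\varphi}<\infty$. Then $\bar\pa u=g$ has a solution with $\int|u|^2e^{-\varphi}\le\int He^{-\varphi}$.
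\end{Lemma}

\section{The Bernstein inequality}

The case $p=2$ of Theorem \ref{Thm1} is the spectral theorem, so we assume $1<q<2<p$. We replace $|\zeta|^m$, for $m=p$ or $m=q$, by the smooth radial function
$$
\Phi(\zeta)=\Lambda(|\zeta|^2),\qquad\Lambda(0)=0,\quad\Lambda'(s)=\int_0^1(1+ts)^{\frac m2-1}dt .
$$
It is chosen so that
$$
W:=\Phi_{\zeta\bar\zeta}=\la\zeta\ra^{m-2}=e^{-\psi},\qquad\psi_{\zeta\bar\zeta}=\Big(1-\frac m2\Big)\la\zeta\ra^{-4}.
$$
When an entire function $h$ is given, $\Phi$, $W$, $\psi$ and their derivatives are evaluated at $h(z)$, unless another argument is shown. Both halves of (\ref{1.3}) come from one identity.

\begin{Lemma}\label{Lem3.1}
Let $h$ be entire, $Q=\sum_iz_i(\pa_ih)^2$ and $T=Dh-\psi_\zeta Q$. Then
\begin{equation}\label{3.1}
D\Phi_{\bar\zeta}=WT,\qquad D\bar D\Phi=W|T|^2-W\psi_{\zeta\bar\zeta}|Q|^2,\qquad\bar\pa T=-\psi_{\zeta\bar\zeta}\,Q\,\overline{\pa h}.
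\end{equation}
\end{Lemma}
{\it Proof:} For smooth $F$ we have $D(F\circ h)=F_\zeta Dh+F_{\zeta\zeta}Q$. This gives the first formula, and also
$$
D\bar D\Phi=W|Dh|^2+2\re\big(W_\zeta Q\,\overline{Dh}\big)+W_{\zeta\bar\zeta}|Q|^2 .
$$
Now insert $W_\zeta=-W\psi_\zeta$ and $W_{\zeta\bar\zeta}=W(|\psi_\zeta|^2-\psi_{\zeta\bar\zeta})$. The last formula holds because $Dh$ and $Q$ are holomorphic.\eproof

Until further notice $m=q$. From $t(1+s)\le1+ts\le1+s$ we get
\begin{equation}\label{3.2}
W\le\Lambda'(|\zeta|^2)\le\tfrac2qW,\qquad|\Phi_\zeta|\le2W|\zeta|,\qquad|\zeta|^q-1\le\Phi\le4|\zeta|^q .
\end{equation}
The real Hessian of $\Phi$ has the eigenvalues $2\Lambda'$ and $4W-2\Lambda'$. Therefore
\begin{equation}\label{3.3}
\tfrac4p\,W\le\nabla^2\Phi\le4W .
\end{equation}
Using (\ref{3.3}) for $|e|\le\frac12\la\zeta\ra$, and (\ref{3.2}) otherwise, we find
\begin{equation}\label{3.4}
0\le\mathcal R(\zeta,e):=\Phi(\zeta+e)-\Phi(\zeta)-2\re(\Phi_\zeta(\zeta)e)\le CW(\zeta)|e|^2 .
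\end{equation}
For $h\in A^q(\nu_b)$ let $\mathcal H=A^2(W\nu_b)$, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(W\nu_b)$. H\"older's inequality gives, for any measure $\nu$,
\begin{equation}\label{3.5}
\int|g|^qd\nu\le\Big(\int|g|^2Wd\nu\Big)^{\frac q2}\Big(\int\la h\ra^qd\nu\Big)^{1-\frac q2}.
\end{equation}
In particular $h\in\mathcal H\subset A^q(\nu_b)$. The next lemma is the main estimate.

\begin{Lemma}\label{Lem3.2}
Let $b>0$, $h\in A^q(r^2\nu_b)$ and $v=\xi\Phi_{\bar\zeta}/W$. Then there is $g\in\mathcal H$ such that
\begin{equation}\label{3.6}
\|v-g\|^2\le\|v\|^2-\int\Phi\,(\xi^2-\dot\xi)\,d\nu_b .
\end{equation}
\end{Lemma}
{\it Proof:} {\bf Case 1.} $h$ is a polynomial. Let $\Pi$ be the orthogonal projection onto $\mathcal H$. For a holomorphic polynomial $g$, apply (\ref{2.5}) to $F=\bar g\,\Phi_{\bar\zeta}$. By (\ref{3.1}) this gives $(v,g)=(T,g)$. The function $W(v-T)$ has polynomial growth, so it lies in $L^p(\nu_b)$. By Proposition \ref{Prop2.1}(iv), the equality extends to all $g\in\mathcal H$. Thus $\Pi v=\Pi T$.

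Apply Lemma \ref{Lem2.2} to the form $\bar\pa T$, with
$$
\varphi=\phi_b+\psi(h),\qquad\Theta=c_0\omega+\psi_{\zeta\bar\zeta}\,i\pa h\wedge\overline{\pa h},\qquad H=\psi_{\zeta\bar\zeta}|Q|^2 .
$$
This is allowed because $\psi_{\zeta\bar\zeta}>0$ for $q<2$. We obtain $\|T-\Pi T\|^2\le\int W\psi_{\zeta\bar\zeta}|Q|^2d\nu_b$. Hence, by (\ref{3.1}) and (\ref{2.5}),
$$
\|\Pi v\|^2=\|T\|^2-\|T-\Pi T\|^2\ge\int D\bar D\Phi\,d\nu_b=\int\Phi\,(\xi^2-\dot\xi)\,d\nu_b .
$$
So $g=\Pi v$ satisfies (\ref{3.6}), and also $\|g\|\le\|v\|$.

{\bf Case 2.} $h$ is general. Take polynomials $h_j\to h$ in $A^q(r^2\nu_b)$, and let $g_j$ be given by Case 1. The integrands on the right of (\ref{3.6}) are bounded by $Cr^2|h_j|^q$, so the right side converges. Moreover $\int|g_j|^2W(h_j)d\nu_b$ is bounded and $h_j\to h$ locally uniformly. A subsequence of $(g_j)$ therefore converges locally uniformly, and Fatou's lemma finishes the proof.\eproof

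Fix a real $f\in L^p(\mu)$ and a real number $\lambda$. Put $\ell(h)=\int fh\,d\mu$ and
$$
J_b(h)=\int\Phi(h)\,d\nu_b-e^{\lambda b}\re\ell(h),\qquad M_f(b)=\inf J_b(h),
$$
where the infimum is over the holomorphic polynomials. For $b>0$ it is also the infimum over $A^q(\nu_b)$. By (\ref{2.3}) and (\ref{3.2}),
\begin{equation}\label{3.7}
J_b(h)\le1\quad\Longrightarrow\quad\|h\|_q\le\|h\|_{L^q(\nu_b)}\le C,
\end{equation}
uniformly for bounded $b$ and $\|f\|_p$. So $M_f(b)$ is finite, and is locally Lipschitz in $f\in L^p(\mu)$.

It is also continuous in $b\in[0,\infty)$. Upper semicontinuity is clear. At $b=0$, (\ref{2.3}) and (\ref{3.7}) give $M_f(b)\ge M_f(0)-Cb$. If $b_j\to b>0$ and $J_{b_j}(h_j)\le1$, then a subsequence of $(h_j)$ converges locally uniformly, and weakly in $L^q(\mu)$, to some $h$. By Fatou's lemma, $J_b(h)\le\liminf J_{b_j}(h_j)$ along it. This proves lower semicontinuity, and shows that $J_b$ has a minimizer in $A^q(\nu_b)$ for $b>0$.

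\begin{Lemma}\label{Lem3.3}
Let $b>0$ and let $h$ minimize $J_b$. Then $\int\la h\ra^qr^Nd\nu_b<\infty$ for every $N$.
\end{Lemma}
{\it Proof:} For $R>R_0$ put
$$
\rho=\Big(\frac{R(R_0+r)}{R+r}\Big)^N,\qquad I=\int|h|^2W\rho\,d\nu_b<\infty .
$$
By (\ref{2.2}), $i\pa\bar\pa\log\rho\ge-NR_0^{-1}\omega$ and $i\pa\rho\wedge\bar\pa\rho\le N^2R_0^{-1}\rho^2\omega$. Fix $R_0$ large. Lemma \ref{Lem2.2}, with $\varphi=\phi_b+\psi(h)+\log\rho$ and $\Theta=\frac12c_0\omega$, gives $u$ such that
$$
g=\rho h-u\in\mathcal H,\qquad\int|u|^2W\rho^{-1}d\nu_b\le\frac I{16}.
$$
Test the Euler--Lagrange equation with $g$. Since $\Phi_\zeta=\Lambda'\bar h$, (\ref{3.2}) yields
$$
e^{\lambda b}\re\ell(g)=2\re\int\Phi_\zeta\,g\,d\nu_b\ge2I-4\int W|h||u|\,d\nu_b\ge I .
$$
On the other hand, (\ref{2.3}), (\ref{3.5}) and Proposition \ref{Prop2.1}(iii) give
$$
|\ell(g)|^2\le C\|g\|^2_{L^q(\nu_{b/2})}\le C\int|g|^2Wd\nu_{b/2}\le C\int|g|^2W\rho^{-1}d\nu_b\le CI,
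$$
with $C$ independent of $R$. Thus $I\le C$. Let $R\to\infty$ and use $\la h\ra^q\le1+|h|^2W$.\eproof

\begin{Proposition}\label{Prop3.4}
The function $M_f$ is concave on $[0,\infty)$.
\end{Proposition}
{\it Proof:} Write $\tau=\ep e^{i\vartheta}$ and $s=\re\tau$, and let $\operatorname{Av}$ denote the mean over $\vartheta\in[0,2\pi]$. It suffices to show that, for each $b>0$,
\begin{equation}\label{3.8}
\operatorname{Av}M_f(b+s)\le M_f(b)+o(\ep^2)\qquad\text{as }\ep\to0 .
\end{equation}
Indeed, suppose $M_f$ lies below its chord $\gamma$ somewhere in $[b_1,b_2]$. Then $M_f-\gamma+\eta(b-b_1)(b_2-b)$ has an interior minimum for small $\eta>0$, and (\ref{3.8}) fails there.

Let $h$ minimize $J_b$, and take $g$ from Lemma \ref{Lem3.2}. By Proposition \ref{Prop2.1}(i), the ratio $E=d\nu_{b+s}/d\nu_b$ satisfies $E^{2/q}\le e^{B\ep r}$ for some constant $B$. On the set $\Omega=\{\ep r\le1\}$ it is bounded, and
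\begin{equation}\label{3.9}
E=1-s\xi+\tfrac12s^2(\xi^2-\dot\xi)+O(\ep^3r^3).
\end{equation}

We would like to test $J_{b+s}$ with $h+\frac\tau2g$, but we must first improve its integrability. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $F\in\mathcal H$ and small $\ep$, solve $\bar\pa u=F\bar\pa\chi(\ep r)$ by Lemma \ref{Lem2.2}, with $\varphi=\phi_b+\psi(h)-B\ep r$ and $\Theta=\frac12c_0\omega$. By (\ref{2.2}), the entire function $F_\ep=\chi(\ep r)F-u$ satisfies
\begin{equation}\label{3.10}
\|F_\ep-F\|^2+\int_{\Omega^c}|F_\ep|^2We^{B\ep r}d\nu_b\le C\int_{\Omega^c}|F|^2Wd\nu_b .
\end{equation}
The right side is $O(\ep^6)$ for $F=h$ by Lemma \ref{Lem3.3}, and is $o(1)$ for $F=g$.

Put $H=h_\ep+\frac\tau2g_\ep$. By Young's inequality,
$$\Phi(H)E\le4|H|^qE\le4|H|^2WE^{2/q}+4\la h\ra^q .$$
Hence $H\in A^q(\nu_{b+s})$, and $\int_{\Omega^c}\Phi(H)E\,d\nu_b=o(\ep^2)$ by (\ref{3.10}) and Lemma \ref{Lem3.3}. Since $\Phi$ is radial, testing with $e^{i\lambda\im\tau}H$ gives
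\begin{equation}\label{3.11}
M_f(b+s)\le\int_\Omega\Phi(H)E\,d\nu_b-e^{\lambda b}\re\big(e^{\lambda\tau}\ell(H)\big)+o(\ep^2).
\end{equation}
By the mean value property, $\operatorname{Av}e^{\lambda\tau}\ell(H)=\ell(h_\ep)=\ell(h)+O(\ep^3)$.

In the integral we write $e=H-h$ and $\Phi(H)=\Phi+2\re(\Phi_\zeta e)+\mathcal R(h,e)$. We have $\operatorname{Av}\tau=\operatorname{Av}\tau^2=0$ and $\operatorname{Av}s^2=\operatorname{Av}\tau s=\frac12\ep^2$. So (\ref{3.9}), (\ref{3.10}) and Lemma \ref{Lem3.3} give
\begin{align*}
\operatorname{Av}\int_\Omega\Phi E\,d\nu_b&=\int\Phi\,d\nu_b+\frac{\ep^2}4\int\Phi\,(\xi^2-\dot\xi)\,d\nu_b+o(\ep^2),\\
\operatorname{Av}\int_\Omega2\re(\Phi_\zeta e)E\,d\nu_b&=-\frac{\ep^2}2\re(g,v)+o(\ep^2),\\
\operatorname{Av}\int_\Omega\mathcal R(h,e)E\,d\nu_b&=\frac{\ep^2}4\|g\|^2+o(\ep^2).
\end{align*}
For the last line, note that $e/\ep\to\frac12e^{i\vartheta}g$ in $\mathcal H$ and pointwise, and that $\mathcal R(h,e)=W|e|^2+\re(\Phi_{\zeta\zeta}e^2)+o(|e|^2)$ at each point. The bound (\ref{3.4}) then justifies the passage to the limit. Averaging (\ref{3.11}), we arrive at
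$$
\operatorname{Av}M_f(b+s)\le M_f(b)+\frac{\ep^2}4\Big(\|v-g\|^2-\|v\|^2+\int\Phi\,(\xi^2-\dot\xi)\,d\nu_b\Big)+o(\ep^2).
$$
Now (\ref{3.8}) follows from (\ref{3.6}).\eproof

We can now prove Theorem \ref{Thm1}. We may assume that $k\ge1$ is an integer in the lower bound.

\medskip
{\bf Step 1. The slope at $b=0$.} Let $\Phi'$ be the derivative of the restriction of $\Phi$ to $\R$. We claim that for every real tempered $w$ on $\R^n$,
\begin{equation}\label{3.12}
M_{\Phi'(w)}(b)\le\int\big(\Phi(w)-w\Phi'(w)\big)d\mu+b\int\big(W(w)\mathcal G(w)-\lambda w\Phi'(w)\big)d\mu .
\end{equation}
If $w$ is a polynomial and $f=\Phi'(w)$, then $M_f(0)=J_0(w)$ because $\Phi$ is convex. Also $M_f(b)\le J_b(w)$. So the concave function $M_f$ lies below the tangent to $b\mapsto J_b(w)$ at $0$. By (\ref{2.4}), this is (\ref{3.12}).

A general tempered $w$ has $Lw\in L^2(\mu)$. The partial sums $w_j$ of its Laguerre expansion therefore satisfy $\int(|w_j-w|^2+\mathcal G(w_j-w))d\mu\to0$. Since $|\Phi'(t)|^p\le C|t|^q$, we have $\Phi'(w_j)\to\Phi'(w)$ in $L^p(\mu)$. As $W$ is bounded and continuous, both sides of (\ref{3.12}) pass to the limit.

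\medskip
{\bf Step 2. The behavior as $b\to\infty$.} Let $f$ be a real polynomial orthogonal to the polynomials of degree less than $k$. Put $S=e^{b/2}$. By (\ref{2.1}), each coordinate of $Z/S$ has the density
$$
\frac{2S^2}{\pi\beta\,\Gamma(a)}\,e^{2S\re z/\beta}\,|z|^{a-1}K_{a-1}\Big(\frac{2S^2}\beta|z|\Big)\ge c\,e^{-3|z|},
$$
uniformly for large $b$. Let $h$ be a polynomial and $|z|_1=\sum|z_i|$. By the sub-mean value property and Cauchy's estimates, the derivatives of order $k$ of $z\mapsto h(Sz)$ are bounded by $Ce^{3|z|_1}\|h\|_{L^q(\nu_b)}$. If $P$ is the Taylor polynomial of $h$ at $0$ of degree $k-1$, it follows that
$$
|h(x)-P(x)|\le CS^{-k}|x|_1^k\,e^{3|x|_1/S}\|h\|_{L^q(\nu_b)} .
$$
Since $\ell(P)=0$, we get $|\ell(h)|\le Ce^{-kb/2}\|h\|_{L^q(\nu_b)}$ for large $b$. We now choose $\lambda=k/2$. By (\ref{3.2}), $M_f$ is then bounded below as $b\to\infty$. The same holds for $M_{Rf}$, for each $R>0$.

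\medskip
{\bf Step 3. The lower bound.} By (\ref{3.3}), $\Phi'$ has a tempered inverse $\Psi$ on $\R$. It satisfies $\Psi(t)\sim c|t|^{p-2}t$ as $|t|\to\infty$. Apply (\ref{3.12}) to $w=\Psi(Rf)$. By Step 2, the coefficient of $b$ is nonnegative. Together with (\ref{3.3}) this gives
$$
\frac k2\int Rf\,w\,d\mu\le\int W(w)\mathcal G(w)\,d\mu\le\frac p4\int\Phi''(w)\mathcal G(w)\,d\mu=\frac p4\int L(Rf)\,w\,d\mu .
$$
Divide by $R^p$ and let $R\to\infty$. This proves the first inequality in (\ref{1.3}).

Applying it to $e^{-tL}f$, we get $\frac d{dt}\|e^{-tL}f\|_p^p\le-2k\|e^{-tL}f\|_p^p$. This is (\ref{1.4}) for $\alpha=1$ and polynomial $f$. Polynomials are dense in $L^p(\mu)$, and the projection onto the degrees less than $k$ is bounded there, so the estimate extends to the general $f$. For $\alpha<1$ use the subordination formula $e^{-tL^\alpha}=\int_0^\infty e^{-sL}d\eta_t(s)$, where $\eta_t$ is the probability measure with Laplace transform $u\mapsto e^{-tu^\alpha}$.

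\medskip
{\bf Step 4. The upper bound.} Now take $m=p$, so that $\psi_{\zeta\bar\zeta}<0$. Let $h$ be a polynomial and $b>0$. By (\ref{2.5}), (\ref{3.1}) and the Cauchy--Schwarz inequality,
$$
\Big|\int\bar h\,\Phi_{\bar\zeta}\,\xi\,d\nu_b\Big|^2=\Big|\int\bar hWT\,d\nu_b\Big|^2\le\int W|h|^2d\nu_b\int\Phi\,(\xi^2-\dot\xi)\,d\nu_b .
$$
As $|\zeta|\to\infty$, we have $W|\zeta|^2\sim|\zeta|^p$, $\bar\zeta\Phi_{\bar\zeta}\sim\frac2p|\zeta|^p$ and $\Phi\sim\frac4{p^2}|\zeta|^p$. Take $h=Rf$, with $f\ne0$ real of degree at most $l$, and let $R\to\infty$. We find that $U(b)=\int|f|^pd\nu_b$ satisfies $(U')^2\le UU''$, so $\log U$ is convex. Since $U(b)\le Ce^{plb/2}$, it follows that $U'(0)\le\frac{pl}2U(0)$. Finally, by (\ref{2.4}),
$$
U'(0)=\frac{p^2}4\int|f|^{p-2}\mathcal G(f)\,d\mu=\frac{pq}4\int Lf\,|f|^{p-2}f\,d\mu .
$$
Theorem \ref{Thm1} is proved.\eproof

\section{The proof of Theorem \ref{Thm2}}

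We lift $f$ from the simplex to $\R^n_+$, and then choose the radial profile of the lift. Normalize $\int|f|^pd\pi=1$, and denote the left side of (\ref{1.5}) by $\mathcal E$. Thus
$$
\mathcal E=(p-1)\int|f|^{p-2}\mathcal G_0(f)\,d\pi,\qquad\mathcal G_0(f)=\sum_iy_i\Big(\pa_if-\sum_jy_j\pa_jf\Big)^2 .
$$

\subsection{Lifting to the orthant}

Write $x=Ry$ with $R=\sum x_i$. Under $\mu$ the variables $R$ and $y$ are independent, with laws $d\mu_\sigma=R^{\sigma-1}e^{-R}dR/\Gamma(\sigma)$ and $\pi$. For $0\le g\in C_c^\infty(0,\infty)$ put $F(x)=g(R)f(y)$. A direct computation gives
$$
\mathcal G(F)=R\,g'^2f^2+R^{-1}g^2\,\mathcal G_0(f).
$$
A monomial of degree $j$ in $x$ is $R^j$ times a monomial of degree $j$ in $y$. Hence $F$ is orthogonal to the polynomials of degree less than $k$. It is smooth with compact support in the closed orthant, so $e^{-tL}F-F=-\int_0^te^{-sL}LF\,ds$ in $L^p(\mu)$. We may therefore differentiate (\ref{1.4}), with $\alpha=1$, at $t=0$. This gives $(p-1)\int|F|^{p-2}\mathcal G(F)d\mu\ge\frac{2k}p\|F\|_p^p$, that is,
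\begin{equation}\label{4.1}
\mathcal E\int\frac{g^p}R\,d\mu_\sigma+(p-1)\int Rg^{p-2}g'^2d\mu_\sigma\ge\frac{2k}p\int g^pd\mu_\sigma .
\end{equation}

\subsection{Choice of the radial profile}

Let $s=qk/2$ and $g=R^{2s/p}$. Since $2s\ge1$, the function $g^p/R$ is $\mu_\sigma$-integrable. With $\chi$ as in Section 3, the cutoffs $g_\ep=g\,\chi(\ep R)(1-\chi(R/\ep))$ satisfy $g_\ep+R|g_\ep'|\le Cg$. So (\ref{4.1}) holds for $g$ by dominated convergence. We have
$$
\int g^pd\mu_\sigma=(2s+\sigma-1)\int\frac{g^p}Rd\mu_\sigma,\qquad(p-1)Rg^{p-2}g'^2=\frac{4s^2}{pq}\,\frac{g^p}R,\qquad\frac{2k}p=\frac{4s}{pq}.
$$
Consequently
$$
\mathcal E\ge\frac{4s}{pq}(2s+\sigma-1)-\frac{4s^2}{pq}=\frac{2k}p\Big(\frac{qk}2+\sigma-1\Big),
$$
which is (\ref{1.5}).

If $\sigma\ge1$, the last bracket is at least $\frac q2(k+\sigma-1)$. If $k\ge2$, it is at least $(q-1)(k+\sigma-1)$, because the difference equals $(1-\frac q2)(k-2)+(2-q)\sigma$. In both cases $\mathcal E\ge c_p\lambda_k$ with the stated constant. Applying this to $e^{-t\mathcal K}f$ and integrating in $t$, we obtain the decay estimate.\eproof

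\section{Appendix}

We first supply the properties of the densities (\ref{2.1}) used above.

\medskip\noindent
{\it Proof of Proposition \ref{Prop2.1}(i)--(iv):} For (i)--(iii) it suffices to take $n=1$. Write $K=K_{a-1}$, $V(t)=-tK'(t)/K(t)$ and $Y=tV'$. Bessel's equation gives
\begin{equation}\label{5.1}
Y=V^2-t^2-(a-1)^2,\qquad tY'=2VY-2t^2 .
\end{equation}
By the classical asymptotics of $K$, we have $V\to|a-1|$ as $t\to0$, and $V=t+\frac12+O(1/t)$ as $t\to\infty$.

(i) By (\ref{5.1}), the functions $V$, $Y$ and $tY'$ are $O(1+t)$. These are the first three derivatives of $-\log K$ with respect to $\log t$, so (i) follows from (\ref{2.1}).

(ii) The second equation in (\ref{5.1}) says that $(YK^2)'=-2tK^2$. Moreover $K\ge cK(t)$ on $[t,t+\frac t{1+t}]$, by the bound on $V$. Hence
$$
Y(t)=\frac2{K(t)^2}\int_t^\infty uK(u)^2du\ge\frac{c\,t^2}{1+t}.
$$
For $z\ne0$ this gives $\Delta\phi_b=Y(A_b|z|)/|z|^2\ge c\la z\ra^{-1}$. So $\phi_b-c_0r$ is subharmonic on $\C\setminus\{0\}$ for small $c_0$. It is bounded above near $0$, so the singularity is removable.

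(iii) Let
$$\varpi_b(z)=\sum_i\Big(A_b|z_i|-\frac2\beta\re z_i\Big)\ge c|z| .$$
The density of $\nu_b$ is $e^{-\varpi_b}\prod\kappa_i(|z_i|)$, where $\kappa_i(t)\approx t^{a_i-3/2}$ at infinity. Also $|t\kappa_i'/\kappa_i|\le C$, because $V=t+O(1)$. For $n=1$ and $S=e^{b/2}$,
$$\varpi_b(e^{i\vartheta})=\frac{2(S-\cos\vartheta)}{S^2-1},\qquad\pa_S\,\varpi_b(e^{i\vartheta})=-\frac{2|S-e^{i\vartheta}|^2}{(S^2-1)^2}<0 .$$
This proves (iii) for large $|z|$. For bounded $|z|$ the ratio of the two densities is bounded.

(iv) Let $h\in A^q(r^N\nu_b)$. The sub-mean value property on unit polydiscs gives $|h|^q\le Cr^Ce^{\varpi_b}$. The function $\varpi_b$ is Lipschitz and positively homogeneous of degree one. So for complex $t$ near a given point of $[0,1)$, we have $\varpi_b(tz)\le(1-c)\varpi_b(z)$. It follows that $t\mapsto h(t\,\cdot)$ is holomorphic near $[0,1)$ with values in $L^q(r^N\nu_b)$. Its Taylor coefficients at $t=0$ are polynomials. By the Hahn--Banach theorem and the identity theorem, $h(t\,\cdot)$ lies in the closure of the polynomials for every $t\in[0,1)$.

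For $\frac12\le t\le1$, the density of $r^N\nu_b$ at $z/t$ is at most $C$ times its value at $z$. So these dilations are uniformly bounded on $L^q(r^N\nu_b)$. Approximating by compactly supported continuous functions, we get $h(t\,\cdot)\to h$ as $t\uparrow1$.\eproof

We end with the example announced in the Introduction. It rests on the analyticity of eigenfunctions in a strip, a fact familiar from spaces of exponential volume growth \cite{Tay}.

\begin{Proposition}\label{PropA}
Let $2<p<\infty$ and $\lambda>0$. Consider $L_0=-\pa_x^2-\pa_x$ on $[0,R]$, with Neumann conditions and the log-concave measure $e^xdx$. For a suitable $R$ there is a real combination $f$ of eigenfunctions with eigenvalues larger than $\lambda$ such that
$$\int_0^RL_0f\,|f|^{p-2}f\,e^xdx<\int_0^R|f|^pe^xdx .$$
\end{Proposition}
{\it Proof:} The function $u_\eta=e^{-x/2}\big(\cos\eta x+\frac{\sin\eta x}{2\eta}\big)$ satisfies $L_0u_\eta=(\frac14+\eta^2)u_\eta$. For $\eta>0$ its derivative vanishes wherever $\sin\eta x=0$. The map $\eta\mapsto(u_\eta,L_0u_\eta)$ is holomorphic in the strip $|\im\eta|<\frac12-\frac1p$, with values in $L^p(\R_+,e^xdx)^2$. By the Hahn--Banach theorem and the identity theorem, the closed span of its values at the points $\eta\in\pi\mathbb Q$, $\eta>\sqrt\lambda$, contains $(u_0,\frac14u_0)$. So some finite real combination $f$ of these $u_\eta$ has $\|L_0f\|<\|f\|$ in $L^p(\R_+,e^xdx)$. The same then holds on $[0,R]$ for large $R$. Choose such an $R$ with $R\eta\in\pi\mathbb Z$ for each $\eta$ that occurs in $f$, and apply H\"older's inequality.\eproof

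\begin{thebibliography}{99}

\bibitem{BG} A. O. Barut and L. Girardello, New ``coherent'' states associated with non-compact groups, Comm. Math. Phys. 21 (1971), 41--55.

\bibitem{Ber} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, Ann. of Math. 169 (2009), 531--560.

\bibitem{BL} B. Berndtsson and L. Lempert, A proof of the Ohsawa--Takegoshi theorem with sharp estimates, J. Math. Soc. Japan 68 (2016), 1461--1472.

\bibitem{BP} B. Berndtsson and M. P\u aun, Bergman kernels and subadjunction, arXiv:1002.4145.

\bibitem{CGR} P. Cattiaux, A. Guillin and C. Roberto, Poincar\'e inequality and the $L^p$ convergence of semi-groups, Electron. Commun. Probab. 15 (2010), 270--280.

\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu and M. S. Zhang, Sharp Gaussian divergence and Bernstein--Markov inequalities, arXiv:2609.32851.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, A new Bernstein's inequality and the 2D dissipative quasi-geostrophic equation, Comm. Math. Phys. 271 (2007), 821--838.

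\bibitem{Cor} B. Cortooms, Almost linear heat smoothing on the Hamming cube for exponents at least two, preprint, 2026.

\bibitem{Dem} J.-P. Demailly, Complex Analytic and Differential Geometry, online book.

\bibitem{EI} A. Eskenazis and P. Ivanisvili, Polynomial inequalities on the Hamming cube, Probab. Theory Related Fields 178 (2020), 235--287.

\bibitem{HI} S. Heilman and P. Ivanisvili, A counterexample to Mendel--Naor heat smoothing for $1<p<2$, arXiv:2612.36345.

\bibitem{HMO} S. Heilman, E. Mossel and K. Oleszkiewicz, Strong contraction and influences in tail spaces, Trans. Amer. Math. Soc. 369 (2017), 4843--4863.

\bibitem{Hor} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965), 89--152.

\bibitem{Iva} P. Ivanisvili (curator), A covariance proof of Gaussian Markov--Bernstein inequalities for $p\ge2$, research note, 2026.

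\bibitem{Kos} E. Kosov, Dimension-free Markov--Bernstein inequalities for product measures, arXiv:2606.13575.

\bibitem{Li} D. Li, On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities, Math. Res. Lett. 20 (2013), 933--945.

\bibitem{MN} M. Mendel and A. Naor, Nonlinear spectral calculus and super-expanders, Publ. Math. Inst. Hautes \'Etudes Sci. 119 (2014), 1--95.

\bibitem{Tay} M. E. Taylor, $L^p$-estimates on functions of the Laplace operator, Duke Math. J. 58 (1989), 773--793.

\end{thebibliography}

\end{document}
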